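\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[Fields without $n$-ary universal quadratic forms]{Quadratic and quartic fields without $n$-ary universal quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all but $X^{1/2+o(1)}$ real quadratic fields of discriminant at most $X$ have no universal quadratic form in at most $(\log X)^c$ variables, where $c>0$ is absolute. The exponent $1/2$ is best possible. Given $M$, we also show that all but $O((\log X)^{12M})$ totally real quartic fields of discriminant at most $X$ have no universal form in $M$ variables.
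\end{abstract}

\maketitle

\section{Introduction}

A positive definite integral quadratic form needs four variables to represent every natural number, and by Lagrange's theorem four are enough. Over a totally real number field $K$ the corresponding number depends on the field in a subtle way. A totally positive definite quadratic form over $\OO_K$ is called \emph{universal} if it represents all totally positive integers of $K$; such forms always exist \cite{HKK}. We allow arbitrary cross coefficients, and also non-free lattices, and write $m(K)$ for the least rank of a universal lattice. Let $N_d(M,X)$ be the number of totally real fields $K$ of degree $d$ and discriminant $\Delta_K\leq X$ with $m(K)\leq M$.

Only finitely many real quadratic fields have $m(K)\leq 7$ \cite{KKP}. On the other hand, Kim \cite{Ki} found a universal form in 8 variables over $\Q(\sqrt{n^2-1})$ whenever $n^2-1$ is squarefree, so that
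\begin{equation}\label{kim}
N_2(M,X)\gg X^{1/2}\qquad (M\geq 8,\ X\to\infty).
\end{equation}
Blomer and Kala \cite{BK} proved that for every $M$, infinitely many real quadratic fields have no universal form with even cross coefficients in $M$ variables. Their construction gives about $e^{-CM}X^{1/2}$ such fields up to $X$. Kala \cite{Ka1} removed the parity condition. Kala, Yatsyna and \.Zmija \cite{KYZ} give the bound $N_2(M,X)\ll_M X^{7/8}(\log X)^{3/2}$.

Our first aim is to show that \eqref{kim} has the true exponent, even if the number of variables grows like a power of $\log X$.

\begin{theorem}\label{thm1}
For every $\varepsilon>0$ there is a constant $A$ such that
$$N_2(M,X)\leq X^{1/2}\exp\bigl(AM^A(\log X)^{\varepsilon}\bigr)$$
for all $M\geq 1$ and $X\geq 3$. Moreover, with $c=10^{-6}$ we have $N_2(M,X)=X^{1/2+o(1)}$ uniformly for $8\leq M\leq(\log X)^{c}$.
\end{theorem}

In higher degree, $m(K)$ is known to be large in various families \cite{Ya1, KS, KT, Ka2, Man}. Recently Yatsyna \cite{Ya2} showed that it is unbounded in every degree, Oller \cite{Ol} treated a large proportion of cubic fields, and Kitaoka's conjecture on ternary forms was proved in \cite{KKOY}. For general $M$, these results leave open whether the quartic fields with $m(K)\leq M$ have density zero. It turns out that they are far sparser than the quadratic ones.

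\begin{theorem}\label{thm2}
For every $M\geq1$ we have $N_4(M,X)\ll_M(\log X)^{12M}$.
\end{theorem}

We deduce this from the following relative version of Theorem \ref{thm1}. Its bound is $X^{o(1)}$ as long as $M=o(\sqrt{\log X})$.

\begin{theorem}\label{thm3}
Let $F$ be a totally real field of degree $n\geq 2$. There is a constant $C=C(F)$ such that for all $M\geq1$ and $X\geq3$, at most $C^{M^2}(\log X)^{2n(n+1)M}$ totally real quadratic extensions $K/F$ satisfy $\Delta_K\leq X$ and $m(K)\leq M$.
\end{theorem}

We have not tried to optimize $c$, but our method does not reach powers of $X$. In particular, the bound $m(K)\geq\Delta_K^{1/24-\varepsilon}$ stated in \cite{KYZ} for almost all real quadratic fields, with a much larger exceptional set, is neither used nor implied here. The implied constant in Theorem \ref{thm2} is ineffective. We do not decide whether $N_4(M,X)$ is bounded in $X$. The example in the last section shows that for large $M$ it is not, provided that a certain recurrence sequence has infinitely many squarefree terms.

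The proofs start from an observation of \cite{BK}: if two vectors represent suitable small elements, then their inner product has few possible values. There one arranges for it to vanish. Here we use that a long sequence of such vectors in a lattice of small rank has many linear dependencies, and that these allow one to reconstruct the field from very little information. The passage to integral forms over $\Z$ by means of the codifferent goes back to \cite{Ya1, KT}. The treatment of large partial quotients in Lemma \ref{transition} is modelled on the loss of entropy in the cusp in \cite{ELMV}, and the congruences at the end of Section \ref{quadratic} are of the type used by Hooley \cite{Ho} for Pell's equation.

\section{Generalities}

Let $K$ be totally real of degree $d$. We write $\alpha_1,\dots,\alpha_d$ for the conjugates of $\alpha\in K$ and thereby view $K$ as a subset of $\R^d$. A \emph{quadratic lattice} is a finitely generated torsion-free $\OO_K$-module $L$ with a totally positive definite quadratic form $Q:L\to\OO_K$. If $L$ has rank $M$, then it is a free $\Z$-module of rank $dM$. The conjugates of $Q$ are positive semidefinite forms on $L\otimes_\Z\R$ whose sum is positive definite. The bilinear form $B(v,w)=Q(v+w)-Q(v)-Q(w)$ takes values in $\OO_K$, and
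\begin{equation}\label{cs}
|B(v,w)_i|\leq 2\sqrt{Q(v)_iQ(w)_i}.
\end{equation}

We need two elementary lemmas.

\begin{lemma}\label{boxes}
Let $\fa$ be a fractional ideal of a totally real field $F$ of degree $n$, and let $w_1,\dots,w_n>0$ have product $1$. Then there are $O_{\fa,C}(1)$ elements $y\in\fa$ with $|y_i|\leq Cw_i$ for all $i$. For any prescribed signs of the conjugates, there is $y\in\fa$ with these signs and $|y_i|\asymp_\fa w_i$.
\end{lemma}

\begin{proof}
By Dirichlet's unit theorem there is a totally positive unit $u$ with $u_i\asymp_F w_i$. Dividing by $u$, we may assume that all $w_i$ are $1$, and then both claims are clear.
\end{proof}

\begin{lemma}\label{resultant}
For every $C\geq1$ there is $C'\geq 1$ with the following property. Let $(a,b)$ and $(a_j,b_j)$, $1\leq j\leq r$, be real vectors of length at most $C$, and let
$$G(U,V)=\gamma\prod_{j=1}^r(a_jU+b_jV)\in\Z[U,V]$$
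be non-zero, where $|\gamma|\leq H^r$ and $H\geq1$. Let $Y\geq C'H^5$, and suppose that $(a_j,b_j)$ is within $CY^{-6}$ of $(a,b)$ for at least $r/3$ indices $j$. Then for one of these indices, $(a_j,b_j)$ is a zero of a non-zero integral binary quintic form with coefficients of absolute value at most $Y$.
\end{lemma}

\begin{proof}
By the box principle there is such a quintic $R$ with $R(a,b)\ll_C Y^{-5}$. Then $R(a_j,b_j)\ll_C Y^{-5}$ for the indices in question, and $R(a_j,b_j)\ll_C Y$ for all $j$. Let $J=\{j: R(a_j,b_j)\neq0\}$, and suppose that $J$ contains all the indices in question.

By Gauss's lemma $G=G_0G_1$ in $\Z[U,V]$, where $G_1=\gamma_1\prod_{j\in J}(a_jU+b_jV)$ is the part of $G$ coprime to $R(-V,U)$. Since $G_0$ has a non-zero integral coefficient, we have $|\gamma/\gamma_1|\geq(2C)^{-r}$. The resultant of $G_1$ and $R(-V,U)$ is a non-zero integer, so that
$$1\leq|\gamma_1|^5\prod_{j\in J}|R(a_j,b_j)|\leq (C''H^5)^r\,Y^{-5r/3+2r/3}=(C''H^5/Y)^r$$
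with $C''$ depending only on $C$. This is a contradiction if $C'>C''$.
\end{proof}

In Section \ref{quartic} we use Chabauty convergence. Closed subgroups $G_\nu$ of $\R^N$ \emph{converge} to a closed subgroup $G$ if every point of $G$ is the limit of a sequence $x_\nu\in G_\nu$, and every accumulation point of a sequence $x_\nu\in G_\nu$ lies in $G$. Every sequence of closed subgroups has a convergent subsequence. If $G_\nu\to G$, then $G_\nu^\vee\to G^\vee$, where $G^\vee=\{x:\langle x,G\rangle\subseteq\Z\}$; see \cite{Co}.

\section{Real quadratic fields and algebraic approximations}\label{quadratic}

In this section $K$ is a real quadratic field of discriminant $\Delta$, and implied constants are absolute unless indicated otherwise. Write $\OO_K=\Z+\Z\xi$, where $0<\xi<1$ and the conjugate of $\xi$ is $\xi'=\xi-\sqrt\Delta$. For $t\geq0$ and $\alpha=p-q\xi$ put
$$x_t(\alpha)=e^t(p-q\xi),\qquad y_t(\alpha)=\frac{p-q\xi'}{e^t\sqrt\Delta},\qquad \|\alpha\|_t=\max(|x_t(\alpha)|,|y_t(\alpha)|).$$
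We use the same notation on $K\otimes\R$, i.e.\ for real pairs $(p,q)$. The map $(x_t,y_t)$ identifies $\OO_K$ with a lattice of covolume $1$ in $\R^2$. Moreover,
\begin{equation}\label{qformula}
e^{-t}q=y_t(\alpha)-e^{-2t}\Delta^{-1/2}x_t(\alpha),
\end{equation}
and hence $\|\alpha\|_t\asymp\max(e^t|p-q\xi|,e^{-t}|q|)$.

We call an integer $t\geq0$ \emph{regular} if $\|\alpha\|_t\geq1/10$ for all non-zero $\alpha\in\OO_K$. By \eqref{qformula}, $0$ is regular. If $t$ is regular, then by Minkowski's second theorem $\OO_K$ has a $\Z$-basis with $\|\cdot\|_t\leq C_0$ for an absolute constant $C_0$; we call such a basis \emph{$t$-short}. The lattice and its dual then have covering radius $O(1)$.

\begin{lemma}\label{cusp}
Let $t$ be regular, and let $t'>t$ be an integer such that no integer strictly between $t$ and $t'$ is regular. Then there are coprime integers $p,q$ with $q\asymp e^t$ and $p-q\xi\ll e^{-t'}$.
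\end{lemma}

\begin{proof}
If $t'=t+1$, take a $t$-short basis $p_i-q_i\xi$ ($i=1,2$). Since $(p_1-q_1\xi)q_2-(p_2-q_2\xi)q_1=\pm1$, one of the $|q_i|$ is $\gg e^t$, as required.

Let $t'\geq t+2$. For every integer $t<s<t'$ there is a primitive element with $\|\cdot\|_s<1/10$. The determinant of the elements belonging to $s$ and $s+1$ is less than $2e/100$ in absolute value, so they agree up to sign. Hence a single primitive $\alpha=p-q\xi$ satisfies $\|\alpha\|_t<e/10$ and $\|\alpha\|_{t'}<e/10$. Now $|x_t(\alpha)|<1/(10e)$, so $|y_t(\alpha)|\geq1/10$ by regularity, and \eqref{qformula} gives $|q|\asymp e^t$.
\end{proof}

Let $t<t'$ be regular. We call $(t,t')$ a \emph{step} if one of the following holds.
\begin{enumerate}
\item[(S1)] No integer strictly between $t$ and $t'$ is regular.
\item[(S2)] There are a $t$-short basis $p_i-q_i\xi$, a non-zero integral binary quintic with coefficients of absolute value at most $e^{(t'-t)/6}$, and a real zero $(a,b)$ of this quintic, such that
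$$\Bigl|\xi-\frac{ap_1+bp_2}{aq_1+bq_2}\Bigr|\leq2e^{-2t'}.$$
\end{enumerate}
Put $n_t=\lfloor e^{2t}\xi\rfloor$. Given $n_t$, there are a priori about $e^{2(t'-t)}$ possibilities for $n_{t'}$. A step saves a square root.

\begin{lemma}\label{transition}
Fix $t<t'$ and the value of $n_t$, and let $K$ vary over the fields with this value for which $t$ is regular.\\
{\rm a)} Altogether only $O_C(1)$ pairs of integers $(p,q)$ with $\|p-q\xi\|_t\leq C$ occur.\\
{\rm b)} On the fields for which $(t,t')$ is a step, $n_{t'}$ takes $O(e^{t'-t})$ values.
\end{lemma}

\begin{proof}
a) The numbers $\xi$ of any two of these fields differ by at most $e^{-2t}$. Hence all pairs that occur satisfy $\|p-q\xi\|_t\ll C$ in one fixed field, for which $t$ is regular.

b) In case (S1), Lemma \ref{cusp} and part a) show that $\xi$ is within $O(e^{-t-t'})$ of one of $O(1)$ rational numbers. In case (S2) there are $O(1)$ bases and $O(e^{t'-t})$ quintics. Each quintic has at most five zeros up to scaling, and each zero leaves $O(1)$ values of $n_{t'}$.
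\end{proof}

Now let $(L,Q)$ be a universal lattice over $K$. For every regular $t$ there is a totally positive integer with $\|\cdot\|_t\ll1$, and we fix a vector $v_t\in L$ that represents it. The real quadratic form $Q_t(v)=x_t(Q(v))+y_t(Q(v))$ is positive definite on $L\otimes_\Z\R$, and
\begin{equation}\label{growth}
Q_t(v_s)\ll e^{|t-s|}.
\end{equation}
For a subgroup $W\subseteq L$, let $g_W(t)$ be the logarithm of the determinant of $Q_t$ on $W$. The next lemma is the source of long steps.

\begin{lemma}\label{longstep}
There is an absolute constant $h_0$ with the following property. Let $W\subseteq L$ be a subgroup of rank $r\geq1$, let $h\geq h_0$, and let $t_1<t_2<t_3$ be regular integers with
$$g_W(t_1)\leq rh,\qquad g_W(t_3)\leq rh,\qquad t_2-t_1\geq36h,\qquad t_3-t_2\geq6h.$$
Then $(t_1,t_2)$ is a step.
\end{lemma}

\begin{proof}
As $t_2$ is regular, there are $1\leq u,u'\ll1$ such that $ux_{t_2}+u'y_{t_2}$ is integral on $\OO_K$. Composing with $Q$, we obtain a positive definite integer-valued form on $W$ which is $\ll Q_{t_2}$. Its determinant is at least $2^{-r}$, and so
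\begin{equation}\label{increase}
g_W(t_3)-g_W(t_2)\leq rh+O(r).
\end{equation}
Choose coordinates $z_1,\dots,z_r$ on $W\otimes\R$ in which
$$x_{t_1}\circ Q=\sum_j\kappa_jz_j^2,\qquad y_{t_1}\circ Q=\sum_j(1-\kappa_j)z_j^2,\qquad0\leq\kappa_j\leq1.$$
Then
$$g_W(t)=g_W(t_1)+\sum_{j=1}^r\log\bigl(\kappa_je^{t-t_1}+(1-\kappa_j)e^{t_1-t}\bigr).$$
Call $j$ \emph{small} if $\kappa_j\leq e^{-2(t_2-t_1)}$. From $t_2$ to $t_3$, every summand decreases by at most $t_3-t_2$, and if $j$ is not small, then it increases by at least $t_3-t_2-\log2$. If fewer than $r/3$ indices were small, then $g_W(t_3)-g_W(t_2)\geq2rh-r\log2$, contrary to \eqref{increase} for large $h_0$. Hence at least $r/3$ indices are small.

Take a $t_1$-short basis $p_i-q_i\xi$. With respect to this basis, let $(a_j,b_j)$ and $(a,b)$ be the coordinates of the points of $K\otimes\R$ at which $(x_{t_1},y_{t_1})$ equals $(\kappa_j,1-\kappa_j)$ and $(0,1)$, respectively. These vectors are $O(1)$, and $(a_j,b_j)=(a,b)+O(\kappa_j)$. The two coordinates of $Q$ are the forms $\sum a_jz_j^2$ and $\sum b_jz_j^2$, and they are integer-valued on $W$. If $R_1,R_2$ are their Gram matrices in a basis of $W$, then
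$$\det(2UR_1+2VR_2)=2^re^{g_W(t_1)}\prod_{j=1}^r(a_jU+b_jV)$$
is therefore a non-zero integral binary form.

We apply Lemma \ref{resultant} to the small indices, with $H=2e^h$ and $Y=e^{(t_2-t_1)/6}\geq e^{6h}$. For large $h_0$ it gives a small $j$ such that $(a_j,b_j)$ is a zero of a quintic as in (S2). Put $p=a_jp_1+b_jp_2$ and $q=a_jq_1+b_jq_2$. Then $p-q\xi=e^{-t_1}\kappa_j$, and $q\geq e^{t_1}(1-2\kappa_j)\geq e^{t_1}/2$ by \eqref{qformula}. Hence $|\xi-p/q|\leq2e^{-2t_2}$.
\end{proof}

By a \emph{chain} we mean an increasing sequence of regular integers in which any two consecutive terms form a step.

\begin{prop}\label{chain}
For every $\gamma>0$ there are constants $A_1,C_1$ with the following property. Let $S\neq\emptyset$ be the set of regular integers in an interval of length at most $\ell$, where $\ell\geq1$, and let $r$ be the rank of the group $W$ generated by the $v_t$, $t\in S$. Then there is a chain from $\min S$ to $\max S$ with at most $C_1r^{A_1}\ell^\gamma$ terms. For $\gamma=1/2$ one can take $A_1=2\cdot10^5$.
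\end{prop}

\begin{proof}
Choose an integer $k$ with $k^\gamma\geq141$, and then $A_1$ with $k(1-1/k)^{A_1}\leq1$. For $\gamma=1/2$, the values $k=20000$ and $A_1=2\cdot 10^5$ will do. Let $\ell_0\geq k$ be sufficiently large, and put $C_1=\ell_0+1$. If $\ell\leq\ell_0$, then $S$ itself is a suitable chain. So let $\ell>\ell_0$, and assume inductively that the claim holds for $\ell/k$.

Cut the interval into $k$ parts of length at most $\ell/k$, using equally spaced points at distance $\ell/k$, and let $S_1,\dots,S_k$ be the corresponding subsets of $S$. Call $S_i$ \emph{rich} if the $v_s$ with $s\in S_i$ generate a group of rank at least $(1-1/k)r$. In this case there are $r$ independent vectors $v_s$ with $s\in S$, all but at most $r/k$ of which have $s\in S_i$. For $t\in S_i$, Hadamard's inequality and \eqref{growth} give
$$g_W(t)\leq r\cdot\frac\ell k+\frac rk\cdot\ell+O(r)\leq rh,\qquad\text{where } h:=\frac{3\ell}k\geq h_0.$$

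Suppose that there are rich sets, and let $t_1$ and $t_3$ be the smallest and the largest element of their union. Let $t_2$ be the largest element of $S$ with $t_2\leq t_3-6h$, if there is one. If $t_2$ exists and $t_2\geq t_1+36h$, then $(t_1,t_2)$ is a step by Lemma \ref{longstep}, and we delete from $S$ all elements strictly between $t_1$ and $t_2$. Otherwise we delete nothing. In either case the remaining elements of rich sets, apart from $t_2$, lie in $[t_1,t_1+36h]\cup[t_3-6h,t_3]$. Hence at most $140$ rich sets retain an element.

What remains of each $S_i$ is still the set of regular integers in an interval, because a deleted interval is longer than $\ell/k$. We apply the induction hypothesis to the non-empty remainders and concatenate the chains. Each junction is either $(t_1,t_2)$ or a step of type (S1). The resulting chain has at most
$$C_1r^{A_1}(\ell/k)^\gamma\bigl(140+k(1-1/k)^{A_1}\bigr)\leq C_1r^{A_1}\ell^\gamma$$
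terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $T=\lceil\frac12\log X\rceil$ and $P=C_1(2M)^{A_1}T^\gamma$. Suppose that $\Delta\leq X$ and $m(K)\leq M$, and let $t\leq T$ be the largest regular integer. By Proposition \ref{chain} there is a chain from $0$ to $t$ with at most $P$ terms. There are at most $(T+2)^P$ possibilities for this sequence of integers. Since $n_0=0$, Lemma \ref{transition}b) shows that each of them leaves at most $e^{t+O(P)}$ possibilities for $n_t$.

We now count the fields with given $t$ and $n_t$. Lemma \ref{cusp} with $t'=T+1$ yields coprime $p,q$ with $q\asymp e^t$ and $p-q\xi\ll X^{-1/2}$, and by Lemma \ref{transition}a) there are $O(1)$ possibilities for them. Let $a\ll X^{1/2}$ be the trace and $b$ the norm of $\xi$. The integer
$$N=p^2-apq+bq^2=(p-q\xi)(p-q\xi+q\sqrt\Delta)$$
is $O(q)$ and congruent to $p^2$ modulo $q$, so it has $O(1)$ possible values. Each of them determines $a$ modulo $q$, which leaves $O(X^{1/2}e^{-t})$ values of $a$. Then $b$, and hence $K$, is determined. Altogether
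$$N_2(M,X)\leq X^{1/2}\exp\bigl(O(P\log(T+2))\bigr).$$
The choice $\gamma=\varepsilon/2$ gives the first claim. For $\gamma=1/2$ and $M\leq(\log X)^{c}$ we have $P\ll(\log X)^{7/10}$, and together with \eqref{kim} this gives the second.
\end{proof}

\section{Quadratic extensions of a fixed field}

Let $F$ be totally real of degree $n\geq2$. In this section implied constants depend only on $F$, and the indices $1\leq i\leq n$ refer to the real places of $F$.

Let $K/F$ be a totally real quadratic extension with $\Delta_K\leq X$. We can write $\OO_K=\OO_F+\fa\xi$, where $\fa$ belongs to a fixed set of representatives of the ideal classes of $F$. We are free to multiply $\xi$ by a unit of $F$ and to translate it by an element of $\fa^{-1}$. Let $D\in\fa^{-2}$ be the discriminant of the minimal polynomial of $\xi$ over $F$. Then $K=F(\sqrt D)$ and $D_1\cdots D_n\asymp\Delta_K$. After multiplying $\xi$ by a unit we have
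$$\sqrt{D_i}\asymp e^T\qquad(1\leq i\leq n)$$
for some integer $1\leq T\ll\log X$.

Let $\xi_i^+$ and $\xi_i^-=\xi_i^+-\sqrt{D_i}$ be the conjugates of $\xi$ above the $i$th place. For every sign vector $s\in\{\pm1\}^n$ we write
\begin{equation}\label{reduce}
(\xi_1^{s_1},\dots,\xi_n^{s_n})=z^s+P^s,\qquad z^s\in\fa^{-1},\quad P^s\in\R^n,\quad P^s\ll1.
\end{equation}

\begin{lemma}\label{encode}
Given $\fa$, $T$, $s$, $i$ and $M$, there is a set of at most $e^{O(M^2)}(T+1)^{2M-1}$ real numbers such that $P^s_i$ is within $O(e^{-T})$ of one of them whenever $m(K)\leq M$.
\end{lemma}

\begin{proof}
We may assume that $i=1$ and, after translating $\xi$, that $z^s=0$. Write $P=P^s$. The two conjugates of $x+y\xi$ (with $x,y\in F$) above the $j$th place are
\begin{equation}\label{two}
x_j+y_jP_j\qquad\text{and}\qquad x_j+y_jP_j-s_jy_j\sqrt{D_j}.
\end{equation}
For $0\leq t\leq T$ put $w_1(t)=e^t$, and $w_j(t)=e^{-t/(n-1)}$ for $j\geq2$. Note that $e^Tw_j(t)\geq1$ for all $j$. For each integer $0\leq t\leq T$, use Lemma \ref{boxes} to choose $y\in\fa$ with $s_jy_j<0$ and $|y_j|\asymp w_j(t)$. Then choose $x\in\OO_F$ with $0<x_j+y_jP_j\ll1$ for all $j$. The integer $x+y\xi$ is totally positive, and its conjugates \eqref{two} are $O(1)$ and $O(e^Tw_j(t))$, respectively. Let $v_t$ represent it in a universal lattice of rank at most $M$.

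Let $U_t$ be the $F$-span of $v_0,\dots,v_t$, so that $\dim_FU_t\leq2M$. Write $Q(v)=x(v)+y(v)\xi$ with $x(v),y(v)\in F$, and put
$$\zeta_t=\inf\Bigl\{\frac{x(v)_1}{|y(v)_1|}\ :\ v\in U_t,\ s_1y(v)_1<0\Bigr\}.$$
All these quotients exceed $s_1P_1$, because $Q(v)$ is totally positive. Taking $v=v_t$, we see that
\begin{equation}\label{zeta}
0\leq\zeta_t-s_1P_1\ll e^{-t}.
\end{equation}
Call $t$ a \emph{jump} if $t=0$ or $U_t\neq U_{t-1}$. There are at most $(T+1)^{2M-1}$ possible sets of jumps, and we fix one. The number $\zeta_t$ is determined by the coordinates $(x,y)\in\OO_F\times\fa$ of the inner products $B(v_u,v_{u'})$, where $u,u'\leq t$ are jumps; no knowledge of $\xi$ is needed to compute it.

Let $t$ be a jump, and suppose that these coordinates are known for all pairs of earlier jumps. Then $P_1$ is known up to $O(e^{-t})$, trivially if $t=0$ and by \eqref{zeta} for $t-1$ otherwise. Let $u\leq t$ be a jump, and write $B(v_t,v_u)=x+y\xi$. By \eqref{cs}, the conjugates \eqref{two} of this element are $O(1)$ and $O(e^Tw_j(\frac{t+u}2))$. Subtracting them gives $y_j\ll w_j(\frac{t+u}2)$, so by Lemma \ref{boxes} there are $O(1)$ possibilities for $y$. Moreover, $x_j=-y_jP_j+O(1)$. For $j\geq2$ this is $O(1)$. For $j=1$ it is known up to $O(1)$, since $y_1\ll e^t$. So there are also $O(1)$ possibilities for $x$.

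There are $O(M^2)$ pairs of jumps, and hence $e^{O(M^2)}$ possibilities for $\zeta_T$. The claim follows from \eqref{zeta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\fa$ and $T$. Let $s=(1,\dots,1)$, and let $s(j)$ arise from $s$ by changing the $j$th sign. By Lemma \ref{encode}, after at most $e^{O(M^2)}(T+1)^{(2M-1)n(n+1)}$ choices we know the vectors $P^s,P^{s(1)},\dots,P^{s(n)}$ up to $O(e^{-T})$.

Fix $j$ and put $z=z^s-z^{s(j)}\in\fa^{-1}$. By \eqref{reduce},
$$z_j=\sqrt{D_j}-P_j^s+P_j^{s(j)},\qquad z_i=-P_i^s+P_i^{s(j)}\quad(i\neq j).$$
Thus $z_j\ll e^T$, and the other conjugates of $z$ are known up to $O(e^{-T})$. Applying Lemma \ref{boxes} to differences, we see that there are $O(1)$ possibilities for $z$. Each of them determines $\sqrt{D_j}$ up to $O(e^{-T})$, and hence $D_j$ up to $O(1)$. As this holds for every $j$, only $O(1)$ possibilities for $D\in\fa^{-2}$ remain. Summing over $\fa$ and $T$ completes the proof.
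\end{proof}

\section{Quadratic subfields of quartic fields}\label{quartic}

In this section we prove the following statement.

\begin{prop}\label{subfield}
For every $M$ there is a finite set of real quadratic fields such that all but finitely many totally real quartic fields $K$ with $m(K)\leq M$ contain one of them.
\end{prop}

Let $K_\nu$ be a sequence of pairwise non-isomorphic totally real quartic fields, with universal lattices $(L_\nu,Q)$ of rank at most $M$. Their discriminants $\Delta_\nu$ tend to infinity. We pass to subsequences whenever convenient.

Let $\mu_\nu$ be the least absolute value of the norm of a non-zero element of the codifferent $\OO_{K_\nu}^\vee$. The elements of trace zero in $\OO_{K_\nu}^\vee$ form a lattice of rank $3$ and covolume $2\Delta_\nu^{-1/2}$, so $\mu_\nu\ll\Delta_\nu^{-2/3}$ by Minkowski's theorem. A \emph{scaling} is a sequence of vectors $a_\nu\in\R_{>0}^4$ whose coordinates have product $\mu_\nu$. They act on $\R^4$ coordinatewise. Given a scaling, put $\Lambda_\nu=a_\nu\OO_{K_\nu}$. The dual lattices $\Lambda_\nu^\vee=a_\nu^{-1}\OO_{K_\nu}^\vee$ have covolume $\gg\Delta_\nu^{1/6}$, and their non-zero vectors satisfy
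\begin{equation}\label{norm}
|\delta_1\delta_2\delta_3\delta_4|\geq1.
\end{equation}
Hence we may assume that $\Lambda^\vee_\nu$ converges to a discrete group $\Gamma$ of rank $k\leq3$, whose non-zero vectors again satisfy \eqref{norm}. We consider only scalings with $\Gamma\neq0$. They exist: take for $a_\nu$ the absolute values of the conjugates of an element realizing $\mu_\nu$.

Let $V$ be the real span of $\Gamma$. Its dual space $V^*$ contains the lattice $\Gamma^*=\mathrm{Hom}(\Gamma,\Z)$, and rationality in $V^*$ refers to this lattice. Let $e_1,\dots,e_4\in V^*$ be the coordinate functionals. By \eqref{norm},
\begin{equation}\label{irr}
\text{no $e_i$ lies in a rational hyperplane of $V^*$.}
\end{equation}
Define $\pi:\R^4\to V^*$ by $\pi(x)=\sum x_ie_i$. By duality, $\Lambda_\nu$ converges to $G=\pi^{-1}(\Gamma^*)$. For $I\subseteq\{1,2,3,4\}$ let $C_I$ be the closed convex cone generated by the $e_i$, $i\in I$. We call $I$ a \emph{basis} if these vectors form a basis of $V^*$.

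\begin{lemma}\label{limit}\ \\
{\rm a)} No vector of $V$ has more than $k$ positive coordinates.\\
{\rm b)} Let $I$ be a basis, and suppose that $\ker\pi$ meets $\R_{>0}^4$. Then there are a free $\Z$-module $\LL$ of finite rank and positive semidefinite forms $q_i$ $(i\in I)$ on $\LL\otimes\R$ with positive definite sum, such that the quadratic map $q=\sum_{i\in I}q_ie_i$ satisfies $q(\LL)=\Gamma^*\cap C_I$.
\end{lemma}

\begin{proof}
Let $I$ be any set such that the $e_i$, $i\in I$, span $V^*$, and such that some $\delta\in V$ has $\delta_i>0$ for all $i\in I$. We may take $\delta\in\Gamma$. Embed $L_\nu$ additively in $(\R^M)^4$, by $v\mapsto(v_1,\dots,v_4)$, in such a way that $|v_i|^2=a_{\nu,i}Q(v)_i$. We may assume that the images converge to a closed group $L_\infty$. Put
$$q_i(v)=|v_i|^2,\qquad\LL=\{v\in L_\infty:v_j=0\text{ for all }j\notin I\}.$$
We have $(q_1(v),\dots,q_4(v))\in G$ for all $v\in L_\infty$. Thus the positive definite form $\sum_{i\in I}\delta_iq_i$ on $(\R^M)^I$ is integer-valued on $\LL$, and so $\LL$ is discrete.

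Conversely, every $x\in G\cap\R_{>0}^4$ is a limit of points of $\Lambda_\nu\cap\R_{>0}^4$. By universality these come from a bounded sequence of vectors in $L_\nu$, so $x=(q_1(v),\dots,q_4(v))$ for some $v\in L_\infty$. Since $L_\infty$ is closed, the same is true for all $x$ in the closure of $G\cap\R_{>0}^4$.

This closure contains every $x\in G$ that is positive on $I$ and zero outside $I$. Indeed, $\R^I+\ker\pi=\R^4$, so some $w\in\ker\pi$ is positive outside $I$, and then $x+\varepsilon w\in G\cap\R_{>0}^4$ for small $\varepsilon>0$. All these $x$ therefore come from the countable group $\LL$. If $|I|>k$, then $\R^I\cap\ker\pi\neq0$ and there are uncountably many of them. Hence $|I|=k$.

To prove a), take $\delta\in V$ with the largest possible number of positive coordinates, and let $I$ be the set of these. The $e_i$, $i\in I$, span $V^*$: otherwise some non-zero vector of $V$ vanishes on $I$, and adding a suitable multiple of it to $\delta$ creates a further positive coordinate. So $|I|=k$.

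In b), the set $I$ is of the kind considered above, and we can take $w\in\R_{>0}^4$. Then the argument applies to all $x\in G$ that are non-negative on $I$ and zero outside $I$.
\end{proof}

\begin{lemma}\label{cases}
One of the following holds.\\
{\rm a)} $k=2$ and, after renumbering, $e_2$ is a negative multiple of $e_1$ and $e_4$ is a negative multiple of $e_3$.\\
{\rm b)} $k=3$ and $\ker\pi$ is spanned by a vector in $\R_{>0}^4$.
\end{lemma}

\begin{proof}
By \eqref{norm} and Lemma \ref{limit}a) we have $k\geq2$. If $k=2$, then every $\delta\in V$ outside the lines $\ker e_i$ has exactly two positive and two negative coordinates. When $\delta$ crosses such a line, equally many coordinates therefore change sign in either direction. There are at least two different lines, and a) follows.

Let $k=3$ and $\ker\pi=\R w$. Since $V=w^\perp$ does not meet $\R_{>0}^4$, we may assume that all $w_i\geq0$. Suppose that only $b<4$ of them are positive. By Minkowski's theorem, for every $\varepsilon>0$ there is a non-zero $\delta\in\Gamma$ with $|\delta_i|\leq\varepsilon$ if $w_i>0$, and $\delta_i\ll\varepsilon^{-(b-1)/(4-b)}$ if $w_i=0$. Then $\delta_1\delta_2\delta_3\delta_4\ll\varepsilon$, which contradicts \eqref{norm}.
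\end{proof}

In both cases Lemma \ref{limit}b) applies to every basis. Moreover, the cones $C_I$, where $I$ runs through the bases containing $1$, cover a conical neighbourhood of $e_1$.

\begin{lemma}\label{rigid}
We are in case {\rm a)} of Lemma \ref{cases}, and $\R e_1$, $\R e_3$ are conjugate lines defined over a real quadratic field.
\end{lemma}

\begin{proof}
Let $I$ be a basis containing $1$, and let $\LL$ and $q$ be as in Lemma \ref{limit}b). Put $\beta(v,v')=q(v+v')-q(v)-q(v')$. We regard the elements of $\Gamma$ as functionals on $V^*$, and fix $\delta^0\in\Gamma$ that is positive on $C_I\setminus\{0\}$. Then $\delta^0\circ\beta$ is positive definite. For $\delta\in\Gamma$, the equation
$$\delta(\beta(v,v'))=\delta^0(\beta(T_\delta v,v'))$$
defines a rational self-adjoint operator $T_\delta$ on $\LL\otimes\R$.

Let $e=e_1/\delta^0(e_1)$. The common kernel $U_0$ of the forms $q_i$, $i\in I\setminus\{1\}$, is non-zero, because $q(\LL)$ contains points in directions arbitrarily close to $e$. For $v\in U_0$ the map $\beta(v,\cdot)$ takes values in $\R e$, so $T_\delta v=\delta(e)v$ for all $\delta$. The eigenvalues $\delta(e)$ thus generate a totally real number field $E$. It is the field of definition of the line $\R e_1$, so that $E$ and the conjugates of this line do not depend on $I$.

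For an embedding $\tau:E\to\R$ let $e^\tau$ be the conjugate of $e$, and put
$$U_\tau=\{v\in\LL\otimes\R:T_\delta v=\delta(e^\tau)v\text{ for all }\delta\in\Gamma\}.$$
These spaces are conjugate to each other, hence non-zero, and their direct sum $U$ is rational. For $v\in U_\tau$ the map $\beta(v,\cdot)$ takes values in $\R e^\tau$. Consequently the $U_\tau$ are mutually orthogonal for $\beta$, and $q(v)=\delta^0(q(v))e^\tau$ on $U_\tau$. In particular $e^\tau\in C_I$. The components of a vector $v\in\LL\cap U$ are the conjugates of a vector in $\LL\otimes E$ with bounded denominator. Hence, for some fixed integer $N\geq1$,
\begin{equation}\label{decomp}
q(v)=\sum_\tau\tau(z)e^\tau\quad\text{with}\quad z\in N^{-1}\OO_E,\quad\tau(z)\geq0\text{ for all }\tau.
\end{equation}
If $v\in\LL$ and $q(v)$ is within $\varepsilon$ of the line $\R e_1$, then $v$ is within $O(\sqrt\varepsilon)$ of $U_0\subseteq U$. As $U$ is rational, this forces $v\in U$ once $\varepsilon$ is small. Therefore every point of $\Gamma^*\cap C_I$ at a sufficiently small distance from $\R e_1$ is of the form \eqref{decomp}. We draw two conclusions.

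First, $[E:\Q]\leq k$. Indeed, for large $Y$, Minkowski's theorem gives a non-zero $x\in\Gamma^*$ of length $O(Y)$ at distance $O(Y^{-1/(k-1)})$ from $\R e_1$. By \eqref{irr} its length tends to infinity with $Y$, so one of $\pm x$ lies in $C_I$ for some basis $I$ containing $1$. Write it as in \eqref{decomp}. For $\tau\neq\mathrm{id}$ the vector $e^\tau$ lies in $C_I$ but not on $\R e_1$. Hence $0<z\ll Y$ and $\tau(z)\ll Y^{-1/(k-1)}$ for $\tau\neq\mathrm{id}$. The norm of $z$ is bounded from below, and the claim follows.

Secondly, for every $j\in I\setminus\{1\}$, the plane spanned by $e_1$ and $e_j$ contains a conjugate $e^\tau\neq e$. Indeed, by \eqref{irr} and Kronecker's theorem, $\Gamma^*$ comes arbitrarily close to every half-line in the direction $e_1$. So \eqref{decomp} shows that the $e^\tau$ generate the image of $C_I$ in $V^*/\R e_1$, and each extreme ray of this image must contain one of the generators.

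If $k=3$, then any three indices form a basis. The second conclusion for $j=2,3,4$ gives $[E:\Q]\geq4$, which contradicts the first. Hence $k=2$ and $[E:\Q]=2$. The conjugate of $\R e_1$ contains non-zero points of both $C_{\{1,3\}}$ and $C_{\{1,4\}}$, so it is $\R e_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{subfield}]
Enumerate the real quadratic fields. If the proposition fails, then we can choose $K_\nu$ so that it contains none of the first $\nu$ of them. Take a scaling with $\Gamma\neq0$, and identify $\Gamma$ with $\Z^2$. By Lemma \ref{rigid} there are conjugate, non-proportional linear forms $\lambda,\lambda'$ over a real quadratic field $E$ such that $e_1,e_2$ are multiples of $\lambda$ and $e_3,e_4$ are multiples of $\lambda'$.

Approximating a basis of $\Gamma$, we obtain homomorphisms $\Z^2\to\Lambda_\nu^\vee$ with coordinates
$$c_{\nu,i}\lambda+s_{\nu,i}\lambda'\quad(i=1,2),\qquad s_{\nu,i}\lambda+c_{\nu,i}\lambda'\quad(i=3,4),$$
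where $s_{\nu,i}\to0$ and the $c_{\nu,i}$ have non-zero limits. Suppose that $s_{\nu,1}\neq0$ along a subsequence. There are $g\in\mathrm{SL}_2(\Z)$ and a unit $u>1$ of $E$ with $\lambda\circ g=u^{-1}\lambda$ and $\lambda'\circ g=u\lambda'$. Choose $j=j_\nu\geq0$ with $u^{2j}\max(|s_{\nu,1}|,|s_{\nu,2}|)\asymp1$. We compose our homomorphisms with $g^j$, and we pass to the scaling $(u^{-j},u^{-j},u^j,u^j)a_\nu$. The coordinates become
$$c_{\nu,i}\lambda+u^{2j}s_{\nu,i}\lambda'\quad(i=1,2),\qquad u^{-2j}s_{\nu,i}\lambda+c_{\nu,i}\lambda'\quad(i=3,4).$$
Along a subsequence they converge, and they embed $\Z^2$ in the limit group of the new scaling. The last two limiting forms are multiples of $\lambda'$, while one of the first two is a multiple of neither $\lambda$ nor $\lambda'$. This contradicts Lemma \ref{rigid} for the new scaling.

Hence $s_{\nu,1}=0$ for all large $\nu$. Then the first conjugate of a quotient of two elements of $\OO_{K_\nu}^\vee$ equals $\lambda(1,0)/\lambda(0,1)$, which generates $E$. So $K_\nu$ contains $E$ for infinitely many $\nu$, a contradiction.
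\end{proof}

Theorem \ref{thm2} follows on applying Theorem \ref{thm3}, with $n=2$, to each of the quadratic fields in Proposition \ref{subfield}.

\section{An example}

Finally we explain why one should not expect finiteness in Theorem \ref{thm2}. Let $F=\Q(\sqrt5)$, let $s^2-5b^2=1$ with positive integers $s,b$, and put
$$D=s^2-2,\qquad t=b\sqrt5,\qquad K=F(\sqrt D),\qquad\OO=\OO_F[\sqrt D].$$
Implied constants are now absolute. We will see that $\OO$ has a universal form in $O(1)$ variables.

The elements $s\pm\sqrt D$ and $t\pm\sqrt D$ have relative norms $2$ and $1$. The element $\xi=s+\sqrt D$ is totally positive, and $\xi^2/2$ and $\eta=\frac{1+\sqrt5}2(t+\sqrt D)$ are totally positive units of $\OO$. At the two places of $F$, the ratios of the two conjugates are of order $(s^2,s^2)$ for $\xi$, and of order $(s^2,s^{-2})$ for $\eta$.

Let $\alpha\in\OO$ be totally positive and \emph{indecomposable}, i.e.\ not a sum of two totally positive elements of $\OO$. By the above we can write $\alpha=\gamma\beta$, where $\gamma$ or $\gamma/\xi$ is a totally positive unit, so that $2\beta\in\OO$, and where the conjugates $u_i\leq U_i$ of $\beta$ above the $i$th place satisfy $U_1U_2\ll s^2u_1u_2$. We have $u_1u_2\ll1$, since otherwise Lemma \ref{boxes} gives a totally positive $\lambda\in\OO_F$ for which $\alpha-\gamma\lambda$ is totally positive. Moving a totally positive unit of $F$ into $\gamma$, we may thus assume that $U_1,U_2\ll s$.

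Choose $\rho\in\{s\pm\sqrt D,\,t\pm\sqrt D\}$ which is $O(1/s)$ at the two embeddings belonging to $u_1$ and $u_2$, and write $\beta=x+y\rho$ with $x,y\in\frac12\OO_F$. Considering $U_i-u_i$, we see that $y_i\ll1$ and that $y\rho$ is zero or totally positive. In particular there are $O(1)$ possibilities for $y$, and $x_i=u_i+O(1/s)$. Let $C$ be a large constant.

\emph{Case 1:} $\min(u_1,u_2)\leq C/s$. By Lemma \ref{boxes} there are $O(1)$ possibilities for $x$, and hence for $\beta$. The form $\gamma\beta Z^2$ represents $\alpha$.

\emph{Case 2:} $\min(u_1,u_2)>C/s$. Then $x$ is totally positive of bounded norm. Hence $x=x_0\mu^2$, where $x_0\in\frac12\OO_F$ lies in a fixed finite set and $\mu\equiv1\pmod2$ is a unit of $F$. The form
$$\gamma\bigl(y\rho Z_1^2+x_0(Z_1+2Z_2)^2\bigr)$$
represents $\alpha$, and it has coefficients in $\OO$, because $\gamma(y\rho+x_0)=\alpha-\gamma x_0(\mu^2-1)$. If $y=0$, we use $\gamma x_0Z^2$ instead.

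Up to equivalence these forms depend on $\gamma$ only modulo squares of units. So $O(1)$ totally positive definite forms $f$, each in at most two variables, represent all indecomposable elements. Every totally positive element of $\OO$ is a sum of indecomposable ones.

To bound the number of summands we argue as in \cite{KY}. A sum $\sum_kf(v_k)$ with $v_k\in\OO^2\cong\Z^8$ depends only on the integral form $\sum_k\langle v_k,\cdot\rangle^2$. There is an absolute constant $g$ such that every sum of squares of integral linear forms in $8$ variables is a sum of $g$ such squares \cite{Ic}. Thus the orthogonal sum of $g$ copies of each $f$ is universal over $\OO$.

Since $D\equiv2,3\pmod4$ and $5\nmid D$, we have $\OO=\OO_K$ whenever $D$ is squarefree. We have therefore shown:

\begin{prop}
There is an absolute constant $M_0$ such that $m(\Q(\sqrt5,\sqrt{s^2-2}))\leq M_0$ whenever $s^2-5b^2=1$ with positive integers $s,b$ and $s^2-2$ is squarefree.
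\end{prop}

One expects $s^2-2$ to be squarefree for a positive proportion of these $s$, which would give $N_4(M_0,X)\gg\log X$. We cannot prove that it is squarefree infinitely often.

\end{document}
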